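\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}

\title{Counting points by height in semigroup orbits in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
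We prove an asymptotic formula for the number of points of bounded height in every infinite orbit of a generic semigroup of endomorphisms of $\P^N$ with sufficiently many generators, whose degrees are at least three and are not all powers of one integer. The corresponding theorem on the projective line rests on Faltings' theorem, whose analogue in higher dimensions is open. Our proof is unconditional: we use a sieve to show that almost every point of an orbit has only one rational preimage.
\end{abstract}

\maketitle

\section{Introduction}

Orbits of finitely generated semigroups of endomorphisms are a dynamical counterpart of Mordell--Weil groups. In particular, one expects an analogue of N\'eron's counting theorem, in which the number of points of logarithmic height at most $X$ in an orbit grows like a power of $X$ determined by the semigroup. To be precise, let $S=\{\phi_1,\dots,\phi_r\}$ be a set of $r\geq2$ endomorphisms of $\P^N$ over a number field, of degrees $d_1,\dots,d_r\geq2$. Let $M_S$ be the semigroup that they generate, with the identity included, and let $\Orb_S(P)=\{f(P):f\in M_S\}$. When $M_S$ is free, the expected exponent is the solution $\rho$ of
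\[
d_1^{-\rho}+\dots+d_r^{-\rho}=1.
\]

Building on work of Hindes \cite{Hindes}, Bell, Hindes and Zhong \cite{BHZ} proved that this exponent governs the number of \emph{functions}. Namely, if $M_S$ is free, if $P$ is not preperiodic, and if the degrees are \emph{acyclic} (not all powers of one integer), then
\begin{equation}\label{eq:BHZ}
\#\{f\in M_S: h(f(P))\leq X\}\sim cX^\rho
\end{equation}
for some $c>0$; see \cite[Theorem 1.2]{BHZ}. Hindes \cite{Hindes2} has recently extended \eqref{eq:BHZ} to a class of partially commutative semigroups.

Counting the \emph{points} of an orbit is a harder, Diophantine problem, since different functions can take the same value at $P$. Such collisions give rational points on the varieties
\begin{equation}\label{eq:collision}
\{(x,y)\in\P^N\times\P^N:\phi_i(x)=\phi_j(y)\}.
\end{equation}
When $N=1$ these are curves, and Faltings' theorem leads to an asymptotic for generic sets of maps of degree at least four \cite[Theorem 1.6]{BHZ}. When $N\geq2$ and $i\neq j$, they are in general $N$-dimensional varieties of general type, whose rational points are the subject of the Bombieri--Lang conjecture. To our knowledge, not even the exponent of growth was known for orbits of Zariski generic sets in any dimension $N\geq2$.

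Our main result gives the asymptotic in every dimension, provided that there are enough generators. Let $\End_d$ denote the variety of endomorphisms of $\P^N$ of degree $d$.

\begin{thm}\label{thm:main}
For every $N\geq2$ there is a constant $\rho_0=\rho_0(N)$ with the following property. Let $d_1,\dots,d_r\geq3$ be integers for which $\rho\geq\rho_0$. Then there is a non-empty Zariski open set $U\subseteq\End_{d_1}\times\dots\times\End_{d_r}$ such that the following statements hold for all $S\in U(\Qbar)$ and all $P\in\P^N(\Qbar)$ with infinite orbit.
\begin{enumerate}
\item $\#\{Q\in\Orb_S(P):h(Q)\leq X\}\asymp X^\rho$.
\item If the degrees are acyclic, then there is a constant $c=c(S,P)>0$ such that
\[
\#\{Q\in\Orb_S(P):h(Q)\leq X\}\sim cX^\rho.
\]
\end{enumerate}
\end{thm}

\begin{rem}
The condition $\rho\geq\rho_0$ holds whenever $r\geq(\max d_i)^{\rho_0}$, and it persists when generators of any degree are added. It is a real limitation of our method. The constant $\rho_0$ can be computed from the proof but is large, and the case of few generators, such as $r=2$, remains open. In that case we prove only that the orbit count divided by $X^\rho$ has a limit when the degrees are acyclic (Proposition \ref{prop:limit}).
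\end{rem}

We do not show that the rational points on \eqref{eq:collision} are degenerate. We show instead that an orbit rarely meets their projections. This is a form of Hilbert's irreducibility theorem along orbits, and it replaces the cancellation property used in \cite{BHZ}.

\begin{thm}\label{thm:cancel}
Let $S$ and $P$ be as in Theorem \ref{thm:main}, both defined over a number field $K$. Then for all but $O(X^{\rho-1/2})$ of the points $Q\in\Orb_S(P)$ with $h(Q)\leq X$, there is exactly one pair $(\phi,y)\in S\times\P^N(K)$ such that $\phi(y)=Q$.
\end{thm}

Along the way, we prove that orbits are well distributed with respect to hypersurfaces, uniformly in the hypersurface. It follows that their reductions modulo primes are nearly as large as possible; compare the lower bounds of Hindes and Silverman \cite{HS}.

\begin{thm}\label{thm:spread}
Let $S$, $P$ and $K$ be as in Theorem \ref{thm:cancel}.
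\begin{enumerate}
\item There are $A,\eta>0$, depending only on $N$, such that
\[
\#\{Q\in\Orb_S(P)\cap Z:h(Q)\leq X\}\ll(\deg Z)^AX^{(1-\eta)\rho}
\]
for all hypersurfaces $Z$ and all $X\geq1$, with an implied constant independent of $Z$.
\item If $0<\epsilon<1$ and $\rho\geq\rho_0/\epsilon$, then the image of $\Orb_S(P)$ in $\P^N(\F_\p)$ has at least $(\#\F_\p)^{N-\epsilon}$ elements for a set of primes $\p$ of $K$ of density one.
\end{enumerate}
\end{thm}

The idea of the proof is to write orbit points as $f(x)$, where $x=u(P)$ and both $f$ and $u$ have degree at most $D$. Suppose that $f(x)$ lifts to a rational point of \eqref{eq:collision} for many $f$. The covers obtained by pulling back \eqref{eq:collision} under different $f$ are almost always independent, so $x$ is confined to few residue classes modulo many primes. This forces $x$ onto a hypersurface of degree at most $D^A$, where $A$ depends only on $N$. There are about $D^\rho$ choices of $u$, and for large $\rho$ Theorem \ref{thm:spread}(1) says that few of them land on this hypersurface. That theorem, in turn, comes from a hyperbolicity property of generic sets: a curve of small genus has irreducible preimage under most of the generators.

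Our sieve (Lemma \ref{lem:sieve}) is a variant of Gallagher's larger sieve \cite{Gallagher}, in the polynomial form developed by Helfgott--Venkatesh \cite{HV} and Walsh \cite{Walsh}. Zywina \cite{Zywina} applied the larger sieve to the classical irreducibility theorem. We combine it with the squaring device of Heath-Brown \cite{HB}, applied to a class function taken from Cameron--Cohen \cite{CC}. Lemma \ref{lem:det} is a weak form of the global determinant method of Salberger \cite{Salberger}; see \cite{CCDN} for sharper versions. The idea of applying that method after a pullback has raised the degree appears in \cite{ELV}.

\subsection{Notation}
We fix $N\geq2$. Varieties are over $\Qbar$, the genus $g(Z)$ of a curve is its geometric genus, and $h$ is the absolute logarithmic height. The letters $A$ and $\eta$ denote positive constants \emph{depending only on $N$}, which may change from line to line. Implied constants may depend on $S$, $P$ and $K$. We write $\E$ for the average over a finite set.

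We write composition as juxtaposition, and we call $u$ a \emph{right factor} of $fu$. Put $d_*=\max d_i$ and $M(D)=\{f\in M_S:\deg f\leq D\}$. If $M_S$ is free, then for $D,D_1,D_2\geq1$ we have
\begin{equation}\label{eq:words}
\#M(D)\asymp D^\rho\qquad\text{and}\qquad M(D_1D_2/d_*)\subseteq M(D_1)M(D_2).
\end{equation}
The first statement is \cite[Proposition 2.2]{BHZ}. For the second, split off the longest right factor of degree at most $D_2$. By Tate's telescoping argument \cite[Lemma 2.10]{BHZ}, every point $P$ of sufficiently large height satisfies
\begin{equation}\label{eq:high}
h(f(P))\asymp\deg f\qquad\text{for all }f\in M_S.
\end{equation}
We call such points \emph{high}. Every infinite orbit is the union of a finite set and the orbits of finitely many high points \cite[Lemma 2.13]{BHZ}.

The \emph{size} of a polynomial over $\cO_K$ is the maximum of its degree and the logarithms of the absolute values of the conjugates of its coefficients. We fix homogeneous lifts $\tilde\phi_i$ over $\cO_K$ and compose them to get lifts $\tilde f$. Telescoping shows that $\tilde f$ has size $O(\deg f)$.

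\section{Generic sets of endomorphisms}

\subsection{Preimages of curves}
For $\phi\in\End_d$, let $R_\phi$ be the ramification divisor and let $B_\phi=\phi(R_\phi)$. We say that $\phi$ is \emph{critically simple} if $R_\phi$ is reduced, irreducible and normal, if $R_\phi\to B_\phi$ is birational, and if $B_\phi$ has finite stabilizer in $\PGL_{N+1}$. In this case the inertia along $B_\phi$ is a transposition, and $B_\phi$ is the discriminant divisor of $\phi$, of degree $(N+1)(d-1)d^{N-1}$.

\begin{lem}\label{lem:simple}
If $d\geq3$, then a general $\phi\in\End_d$ is critically simple.
\end{lem}

\begin{proof}
By \cite[\S3]{IRS}, for general $\phi$ the divisor $R_\phi$ is an irreducible variety of general type with canonical (hence normal) singularities. Write $\phi=[F_0:\dots:F_N]$. The preimage of the line $z_2=\dots=z_N=0$ is a smooth curve, on which $F_0$ and $F_1$ span a Lefschetz pencil. Hence every fiber over this line has at least $d^N-1$ points. The line meets $B_\phi$, so by semicontinuity the same is true over a general point of $B_\phi$. Thus $R_\phi\to B_\phi$ is birational. Finally, $B_\phi$ is of general type and spans $\P^N$, so its stabilizer is finite.
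\end{proof}

We will often use that
\begin{equation}\label{eq:push}
\phi_*\cO\cong\cO\oplus\bigoplus_l\cO(-a_l)\qquad\text{with all }a_l\geq1.
\end{equation}
Indeed, the polynomial ring is a graded free module over $\Qbar[F_0,\dots,F_N]$, and hence so is its direct summand spanned by the forms of degree divisible by $d$.

We say that $\phi$ \emph{splits} an irreducible subvariety $Z$ if $Z\subseteq B_\phi$ or if $\phi^{-1}(Z)$ is reducible. The next lemma shows that a split curve is highly tangent to $B_\phi$. It is a quantitative form of the connectedness argument of Lazarsfeld \cite{Laz}.

\begin{lem}\label{lem:tangent}
Let $\phi$ be critically simple, and let $Z\not\subseteq B_\phi$ be an irreducible curve that is split by $\phi$. If $z:\Gamma\to Z$ is the normalization, then
\[
\sum_{t\in\Gamma}\max\{\ord_t(z^*B_\phi)-1,0\}\geq\deg Z.
\]
\end{lem}

\begin{proof}
The algebra $\mathcal A=z^*\phi_*\cO$ is generically \'etale over $\Gamma$, and its generic fiber has an idempotent $\xi\neq0,1$. The image of $\xi$ in $\mathcal A/\cO_\Gamma\cong\bigoplus z^*\cO(-a_l)$ is a non-zero rational section, so it has at least $\deg Z$ poles, counted with multiplicity. On the other hand, $\xi$ is a regular section of the normalization $\mathcal A'$ of $\mathcal A$. So its pole order at $t$ is at most the length $\lambda_t$ of $(\mathcal A'/\mathcal A)_t$. Comparing discriminants gives $2\lambda_t\leq\ord_t(z^*B_\phi)$, and the lemma follows.
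\end{proof}

We now show that a curve of small genus cannot have this many tangencies with many general branch divisors at once.

\begin{prop}\label{prop:generic}
There is a constant $\gamma=\gamma(N)$ such that for all $d_1,\dots,d_r\geq3$, the following conditions hold on a non-empty Zariski open set $U\subseteq\prod\End_{d_i}$.
\begin{enumerate}
\item The maps $\phi_i$ are critically simple, and the divisors $B_i=B_{\phi_i}$ are distinct.
\item For every $d$, an irreducible curve $Z$ with $2g(Z)-2\leq\deg Z$ is split by at most $d^\gamma$ of the maps $\phi_i$ of degree $d$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $B_{\sigma\phi}=\sigma B_\phi$ for $\sigma\in\PGL_{N+1}$. Hence by Lemma \ref{lem:simple}, a general tuple satisfies (1), and no $N+1$ of its branch divisors have a common point. For (2) we may assume that all of the maps have degree $d$. Let $b$ be the degree of their branch divisors.

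Let $\mathcal F$ be the variety of pairs $(x,\ell)$, where $\ell$ is a line through $x\in\P^N$, in its Segre--Pl\"ucker embedding. It has dimension $2N-1$. If $\beta$ is an equation of $B_\phi$, let $\Sigma_\phi\subseteq\mathcal F$ be the subscheme defined by $\beta(x)$ and by the contraction of the Pl\"ucker vector of $\ell$ with $d\beta(x)$. Its points are the pairs with $x\in B_\phi$ and $\ell$ in the tangent space to $B_\phi$ at $x$. So it has codimension two, and it is cut out by forms of degree $b$. For $0\leq s\leq 2N-2$, define
\[
\Delta_0=\deg\mathcal F,\qquad e_s=32N^3b^2\Delta_s^2,\qquad k_s=8Ne_s,\qquad\Delta_{s+1}=e_s\Delta_s.
\]
All of these numbers are at most $d^A$.

Let $V\subseteq\mathcal F$ be irreducible of positive dimension. Call $\phi$ \emph{transverse} to $V$ if $V\cap\Sigma_\phi$ has codimension at least two in $V$, so that it is empty when $V$ is a curve. Since $\mathcal F$ is homogeneous and $\Sigma_{\sigma\phi}=\sigma\Sigma_\phi$, Kleiman's theorem shows that a general $\phi$ is transverse to a given $V$. Moreover, the subvarieties $V$ of degree at most $\Delta_{2N-2}$ are parametrized, through their Chow forms, by a constructible set of some dimension $m\leq d^A$. Hence the $(m+1)$-tuples of maps that all fail to be transverse to one such $V$ form a constructible set of dimension at most $m+(m+1)(\dim\End_d-1)$, which is not dense in $\End_d^{m+1}$. We may therefore shrink $U$ so that for each such $V$, all but $m$ of the $\phi_i$ are transverse to $V$.

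Now let $Z$ be as in (2), of degree $\delta$ and with normalization $z:\Gamma\to Z$. Suppose that $Z$ is split by at least $N+m+\max k_s$ of the maps. We will reach a contradiction. First discard the at most $N$ indices with $Z\subseteq B_i$. Let $\hat z:\Gamma\to\mathcal F$ be the map given by the tangent line, and let $a_t$ be the order of vanishing of $z\wedge dz$ at $t$. The coordinates of $z\wedge dz$ are sections of a line bundle of degree $2\delta+2g(Z)-2\leq3\delta$. Therefore
\[
\sum_ta_t\leq3\delta\qquad\text{and}\qquad\deg\hat z^*\cO(1)\leq4\delta.
\]
The contraction of $z\wedge z'$ with $d\beta(z)$ is $b\beta(z)z'-\beta(z)'z$, so that
\[
\ord_t(\hat z^*\Sigma_{\phi_i})\geq\max\{\ord_t(z^*B_i)-1,0\}-a_t.
\]
Each point lies on at most $N$ of the $B_i$. Hence for any set $I$ of $k_s$ of the remaining splitting indices, Lemma \ref{lem:tangent} gives
\begin{equation}\label{eq:manyzeros}
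\sum_t\max_{i\in I}\ord_t(\hat z^*\Sigma_{\phi_i})\geq(k_s/N-3)\delta>4e_s\delta.
\end{equation}

We claim that for $0\leq s\leq2N-2$, the curve $\hat z(\Gamma)$ lies in an irreducible variety $V_s$ of dimension $j=2N-1-s$ and degree at most $\Delta_s$. Take $V_0=\mathcal F$. Given $V_s$, choose $I$ as above consisting of maps transverse to $V_s$. If $j\geq2$, fix a finite linear projection $\pi:V_s\to\P^j$. For $i\in I$, choose a form $u_i$ of degree $b$ in the ideal of $\Sigma_{\phi_i}$ that is non-zero on $V_s$, and let $G_i$ be its norm under $\pi$. By transversality, there is a second such form that vanishes on no component of $\pi^{-1}\{G_i=0\}$. Let $G_i'$ be its norm. Then $G_i$ and $G_i'$ are coprime forms of degree at most $b\Delta_s$, and their pullbacks lie in the ideal of $V_s\cap\Sigma_{\phi_i}$. In degree $e=e_s$, the complete intersection ideal $(G_i,G_i')$ has codimension at most $(b\Delta_s)^2\binom{e+j-2}{j-2}$. Since
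\[
k_s(b\Delta_s)^2\binom{e+j-2}{j-2}=\frac{e^2}{4N^2}\binom{e+j-2}{j-2}<\binom{e+j}{j},
\]
some non-zero form $\Phi$ of degree $e$ lies in all of these ideals. By \eqref{eq:manyzeros}, the section $\hat z^*\pi^*\Phi$ has more zeros than its degree allows, so it vanishes. We take $V_{s+1}$ to be a component of $\{\pi^*\Phi=0\}$ containing $\hat z(\Gamma)$, which proves the claim.

Finally, $V_{2N-2}$ is a curve. It is disjoint from $\Sigma_{\phi_i}$ for every transverse $\phi_i$, and this contradicts \eqref{eq:manyzeros}.
\end{proof}

This is the set $U$ of Theorem \ref{thm:main}. From now on we fix $S\in U(\Qbar)$, defined over a number field $K$, and we write $R_i=R_{\phi_i}$.

\subsection{The covers attached to a collision}\label{sec:covers}
We begin by ruling out coincidences in the postcritical set.

\begin{lem}\label{lem:postcritical}
If $g\in M_S$ is not the identity, then $g(B_l)\neq B_j$ for all $j$ and $l$.
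\end{lem}

\begin{proof}
Suppose that $g(B_l)=B_j$. Since $R_j$ is the normalization of $B_j$, the map $g\phi_l$ induces a finite map $u:R_l\to R_j$ with $u^*\cO(d_j)\cong\cO(d_l\deg g)$. The canonical class of $R_j$ is $\cO((N+1)(d_j-2))$, and $K_{R_l}-u^*K_{R_j}$ is effective. Taking degrees gives
\[
d_l-2\geq\frac{d_j-2}{d_j}\,d_l\deg g\geq d_l,
\]
which is absurd.
\end{proof}

Fix indices $i$ and $j$, possibly equal. For $f\in M_S$, consider the fiber product
\[
W_f^+=\{(x,y):\phi_i(f(x))=\phi_j(y)\}.
\]
If $i\neq j$, put $W_f=W_f^+$. If $i=j$, let $W_f$ be the closure of the complement of the graph of $f$ in $W_f^+$. The first projection $\pi:W_f\to\P^N$ has degree $n=d_j^N$ or $n=d_j^N-1$, respectively. In both cases $n\geq8$.

\begin{lem}\label{lem:cover}
The following statements hold for all $f\in M_S$.
\begin{enumerate}
\item Every section of $\pi^*\cO(a)$ on $W_f$ extends to $W_f^+$.
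\item The variety $W_f$ is normal and irreducible, and $\pi$ has monodromy group $\mathfrak S_n$.
\item The branch divisor of $\pi$ is $f^*\phi_i^*B_j$ if $i\neq j$, and is $f^*(\phi_j^*B_j-2R_j)$ if $i=j$. These divisors are reduced.
\end{enumerate}
Moreover, $M_S$ is free on $S$.
\end{lem}

\begin{proof}
Put $w=\phi_if$ and $\mathcal B=w^*\phi_{j*}\cO$, so that $W_f^+$ is the relative spectrum of $\mathcal B$. Suppose that $i=j$. The graph of $f$ gives a surjection of algebras $\alpha:\mathcal B\to\cO$. Let $\mathcal K$ be the annihilator of $\ker\alpha$. Since $\phi_j$ is a finite map of smooth varieties, $\mathcal B$ is locally isomorphic to $\mathcal B^\vee$ as a $\mathcal B$-module, and such an isomorphism carries $\mathcal K$ to $\cO\alpha$. Thus $\mathcal K$ is a line subbundle of $\mathcal B$, and $\pi_*\cO_{W_f}=\mathcal B/\mathcal K$ is locally free. Line bundles on $\P^N$ have no $H^1$, so (1) follows. For all $i$ and $j$, we also see that $\pi$ is flat, so that $W_f$ is Cohen--Macaulay.

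Let $Y\subset\P^N$ be a prime divisor. If $w(Y)\neq B_j$, then $\pi$ is \'etale over the generic point of $Y$. If $w(Y)=B_j$, then \'etale locally there, $W_f^+$ consists of unramified sheets and one double cover $t^2=\beta\circ w$, where $\beta$ is a local equation of $B_j$. By Lemma \ref{lem:postcritical} and the chain rule, $f$ is unramified along $Y$. Since the $B_l$ are distinct, $\beta\circ w$ has a simple zero along $Y$ unless $i=j$ and $f(Y)=R_j$. In that case it has a double zero, and the double cover is a union of two sections, only one of which lies in $W_f$. This proves (3), and it shows that $W_f$ is regular in codimension one, hence normal.

By (1) with $a=0$ and \eqref{eq:push}, the variety $W_f$ is connected, hence irreducible. Since $\P^N$ is simply connected, the monodromy group is generated by inertia groups. A transitive group generated by transpositions is the full symmetric group, which proves (2).

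Finally, if $\phi_if=\phi_jg$ with $(i,f)\neq(j,g)$, then the graph of $g$ is a component of $W_f$, contrary to (2). Freeness follows by induction.
\end{proof}

The key point for the sieve is that $W_f$ nearly determines $f$.

\begin{prop}\label{prop:rigid}
For each $f\in M_S$, there are only $O(1)$ elements $g\in M_S$ such that $W_g\cong W_f$ over $\P^N$.
\end{prop}

\begin{proof}
Put $w=\phi_if$ and $w'=\phi_ig$, and write the isomorphism as $(x,y)\mapsto(x,y')$. Comparing branch divisors shows that $w$ and $w'$ have the same degree $D$. For $(x,y)\in W_f$ and a vector $\tilde x$ representing $x$, choose $\tilde y$ representing $y$ with $\tilde\phi_j(\tilde y)=\tilde w(\tilde x)$. The vector $v(y)$ of all monomials of degree $d_j$ in $\tilde y$ does not depend on this choice, and its entries are sections of $\pi^*\cO(D)$. By \eqref{eq:push} we have $\mathcal B(D)\cong\cO(D)\oplus\bigoplus\cO((1-a_l)D)$. So by Lemma \ref{lem:cover}(1), every section of $\pi^*\cO(D)$ on $W_f$ is the sum of a form in $\tilde x$ and a constant linear combination of the entries of $v(y)$. Applying this to the analogous vector $v(y')$ on $W_g$, we obtain
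\[
v(y')=\Lambda v(y)+u(\tilde x)
\]
for a constant matrix $\Lambda$ and a vector of forms $u$.

Let $x_1$ and $x_2$ lie in one general fiber of $w$, and choose representatives with $\tilde w(\tilde x_1)=\tilde w(\tilde x_2)$. There are two distinct points $y_1,y_2$ such that $(x_s,y_t)\in W_f$ for all $s,t\in\{1,2\}$. Let $(x_s,y'_{st})$ be the corresponding points of $W_g$, so that $y'_{s1}\neq y'_{s2}$. Then
\[
v(y'_{11})-v(y'_{12})=\Lambda\big(v(y_1)-v(y_2)\big)=v(y'_{21})-v(y'_{22}).
\]
Any four distinct points on a Veronese variety of order $d_j\geq3$ are linearly independent. Hence $y'_{11}\in\{y'_{21},y'_{22}\}$, and applying $\phi_j$ gives $w'(x_1)=w'(x_2)$.

By symmetry, $w$ and $w'$ have the same general fibers. So the image of $(w,w')$ is finite and birational over each factor of $\P^N\times\P^N$, and it is therefore the graph of some $\sigma\in\PGL_{N+1}$. Both $w$ and $w'=\sigma w$ map the common branch divisor onto $B_j$. Thus $\sigma$ lies in the finite stabilizer of $B_j$, and $g$ is determined by $f$ and $\sigma$.
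\end{proof}

\section{Counting functions with values in a subvariety}

From now on, we assume that $\rho$ exceeds a constant depending only on $N$. In particular, we may replace $D^AD^{(1-\eta)\rho}$ by $D^{(1-\eta/2)\rho}$. The number of such requirements is bounded in terms of $N$, and together they determine $\rho_0$. In proving an estimate for $M(D)$, we may always assume that $D$ is large.

\subsection{A larger sieve}
We first record a uniform version of the Lang--Weil estimate.

\begin{lem}\label{lem:LW}
Fix $m\geq2$, and let $F\in\cO_K[x_1,\dots,x_m]$ be absolutely irreducible, of degree at least two and size at most $\Delta$. For all but $O(\Delta^{10})$ primes $\p$, the number of zeros of $F$ in $\F_\p^m$ is $q^{m-1}(1+O(\Delta^5q^{-1/2}))$, where $q=\#\F_\p$.
\end{lem}

\begin{proof}
Let $\delta=\deg F$. By Kaltofen's theorem \cite[Theorem 7]{Kaltofen}, there are integer polynomials in the coefficients of $F$, of size $O(\delta^8)$, whose simultaneous vanishing over any field is equivalent to $F$ not being absolutely irreducible of degree $\delta$. One of them takes a non-zero value in $\cO_K$, and this value has $O(\Delta^{10})$ prime divisors. For the other primes, the number of zeros differs from $q^{m-1}$ by at most $\delta^2q^{m-3/2}+5\delta^{13/3}q^{m-2}$, by \cite[Theorem 5.2]{CM}.
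\end{proof}

\begin{lem}\label{lem:sieve}
Let $L\geq2$, and let $\cP$ be a set of primes of $K$ with norms in $[L,2L]$. For $\p\in\cP$, let $E_\p\subseteq\P^m(\F_\p)$, and put $\nu=\sum\#E_\p$. Then any $\mu\geq1$ distinct monomials of degree $e$ have a non-zero integer linear combination $\Phi$ such that every $x\in\P^m(K)$ with $\Phi(x)\neq0$ satisfies
\[
\#\{\p\in\cP:x\bmod\p\in E_\p\}\ll\frac{e\,h(x)+\log\mu}{\log L}+\frac{\nu}{\mu}.
\]
The implied constant depends only on $K$.
\end{lem}

\begin{proof}
Fix vectors representing the points of the sets $E_\p$. There are at most $(2L)^\nu$ possibilities for the list of values of a form at these vectors. By the pigeonhole principle, some non-zero $\Phi$ with integer coefficients of absolute value at most $(2L)^{\nu/\mu}$ vanishes on every $E_\p$. If $\Phi(x)\neq0$ and $x$ reduces into $E_\p$ for $t$ primes, then the product formula gives
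\[
t\log L\leq[K:\mathbb Q]\Big(e\,h(x)+\log\mu+\frac\nu\mu\log(2L)\Big).\qedhere
\]
\end{proof}

As a first application, points of small height on a variety of large degree lie on a divisor of controlled degree.

\begin{lem}\label{lem:det}
Let $H$ be sufficiently large in terms of $K$ and $N$. Let $Y\subset\P^N$ be irreducible, with $0<\dim Y<N$ and $\deg Y\geq H^{N^2}$. Then the points of $Y\cap\P^N(K)$ of height at most $H$ lie on a hypersurface of degree at most $(\deg Y)^A$ that does not contain $Y$.
\end{lem}

\begin{proof}
Let $k=\dim Y$, and order the coordinates so that $x_0,\dots,x_k$ are algebraically independent on the cone over $Y$. For $l>k$, let $F_l(x_0,\dots,x_k,x_l)$ be the irreducible form vanishing on $Y$. Then $\deg F_l\leq\deg Y$. Moreover, $Y$ is a component of the common zero set of the $F_l$, so $\deg Y\leq\prod\deg F_l$. Hence some $F=F_l$ has degree $\delta$ with $H^N\leq\delta\leq\deg Y$. Let $\Xi$ be the set of zeros of $F$ in $\P^{k+1}(K)$ of height at most $H$. It suffices to find a form of positive degree at most $\delta^A$ that vanishes on $\Xi$ and is not divisible by $F$.

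We may assume that $F$ spans the space of forms of degree $\delta$ vanishing on $\Xi$. By Cramer's rule, we may then scale $F$ to have coefficients in $\cO_K$ and size at most $\Delta=\delta^{N+3}$. Put $L=\Delta^{11}$, and let $\cP$ be the set of primes with norm in $[L,2L]$ to which Lemma \ref{lem:LW} applies. Then $\#\cP\asymp L/\log L$, and the zero set $E_\p$ of $F$ in $\P^{k+1}(\F_\p)$ has $O(L^k)$ points. Apply Lemma \ref{lem:sieve} to the monomials of degree $e=\lfloor L/H^{1+1/N}\rfloor$ that are not divisible by the leading monomial of $F$, for some monomial order. Their number is
\[
\mu=\binom{e+k+1}{k+1}-\binom{e-\delta+k+1}{k+1}\gg\delta e^k\gg L^kH^{1/N},
\]
and the resulting form $\Phi$ is not divisible by $F$. If $\Phi(x)\neq0$ for some $x\in\Xi$, then $\#\cP\ll H^{-1/N}\#\cP$, which is false for large $H$.
\end{proof}

\subsection{From degrees of preimages to orbits}
To apply Lemma \ref{lem:det}, we need to know that most preimages of a subvariety have no component of small degree. Put $\theta=1/(4N+4)$.

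\begin{prop}\label{prop:degrees}
Let $Z\subset\P^N$ be irreducible with $0<\dim Z<N$. The number of $f\in M(D)$ for which $f^{-1}(Z)$ has a component of degree at most $D^\theta$ is $O(D^{(1-\eta)\rho})$, uniformly in $Z$.
\end{prop}

\begin{proof}
Call an irreducible subvariety \emph{low} if it is a union of irreducible curves $\Gamma$ with $2g(\Gamma)-2\leq\deg\Gamma$. We make two observations.

First, a low subvariety is split by at most $d^\gamma$ generators of degree $d$. Indeed, every component of its preimage under a generator maps onto it, and these components are disjoint over a dense open set. So a curve $\Gamma$ through a general point is split by each generator that splits the subvariety, and Proposition \ref{prop:generic} applies.

Second, if $\dim Y>0$ and $\deg u\geq\deg Y$, then $u(Y)$ is low. Indeed, $Y$ is a union of irreducible curves $Y'$ of degree at most $\deg Y$. If $Y'\to\Gamma=u(Y')$ has degree $e$, then the Riemann--Hurwitz formula gives
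\[
e(2g(\Gamma)-2)\leq2g(Y')-2\leq(\deg Y')^2\leq\deg u\deg Y'=e\deg\Gamma.
\]

Now let $Y$ be a component of $f^{-1}(Z)$ of degree at most $D^\theta$, and let $k=\dim Y=\dim Z$. By \eqref{eq:words}, we may assume that $\deg f>D^{1/2}$. Write $f=gu$ with $D^\theta\leq\deg u\leq d_*D^\theta$, and write $g=\phi_{i_1}\cdots\phi_{i_m}$. The varieties
\[
Z_t=\phi_{i_{t+1}}\cdots\phi_{i_m}u(Y)\qquad(0\leq t\leq m)
\]
are all low. We have $Z_0=Z$, and $Z_t$ is a component of $\phi_{i_t}^{-1}(Z_{t-1})$. Call step $t$ \emph{split} if $\phi_{i_t}$ splits $Z_{t-1}$, and let $T$ be the product of the $d_{i_t}$ over the split steps. The ratio $\deg Z_t/\deg Z_{t-1}$ is always at least $d_{i_t}^{-k}\geq d_{i_t}^{1-N}$. At a non-split step it equals $d_{i_t}^{N-k}\geq d_{i_t}$. Hence
\[
D^{1/2-\theta}T^{-N}\ll(\deg g)T^{-N}\leq\deg Z_m\leq(\deg u)^k\deg Y\ll D^{N\theta},
\]
and so $T\gg D^{1/(4N)}$.

We count the chains $(i_t,Z_t)_{t\leq m}$ of low varieties starting from $Z$ by giving them weights. Put $a=\gamma+N+2$, and assume that $\rho>a$. Give a non-split step the weight $d_{i_t}^{-\rho}$, a split step the weight $d_{i_t}^{-a}$, and a chain the product of the weights of its steps. The total weight of the steps leaving a low variety is at most
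\[
\sum_id_i^{-\rho}+\sum_{d\geq3}d^\gamma d^Nd^{-a}\leq2.
\]
Since $m\leq\log_3D$, the total weight of all chains is $O(D)$. On the other hand, a chain arising as above has weight
\[
(\deg g)^{-\rho}T^{\rho-a}\gg D^{-(1-\theta)\rho+(\rho-a)/(4N)}.
\]
This bounds the number of possible $g$. There are $O(D^{\theta\rho})$ choices of $u$, so the number of $f$ is $O(D^{\rho+1-(\rho-a)/(4N)})$, as required.
\end{proof}

Next we give a first, weak bound for the number of functions taking a given value. We use the following standard consequences of the geometric and arithmetic B\'ezout inequalities; see \cite[\S2.2]{KPS}. If a subset of $\P^N$ is cut out by any number of forms of degree at most $\Delta$, then its components have degree at most $\Delta^N$. If the forms are defined over $\cO_K$ and have size at most $\Delta$, then its isolated points have height $O(\Delta^{N+1})$.

\begin{lem}\label{lem:atoms}
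If $P\in\P^N(K)$ is high, then $\#\{f\in M(D):f(P)=Q\}\ll D^{(1-\eta)\rho}$, uniformly in $Q$.
\end{lem}

\begin{proof}
Put $T_0=D^{1/(4N)}$ and $T_{s+1}=T_s^{\theta/(2N)}$ for $0\leq s<N$. Let $x=u(P)$ with $\deg u\geq D^{1/2}$. We claim that for some $T=T(u)\in\{T_0,\dots,T_{N-1}\}$, every fiber of the map $v\mapsto v(x)$ on $M(T)$ has $O(T^{(1-\eta)\rho})$ elements.

Let $V_s$ be the set of points $y$ such that $v(y)=v'(y)$ for all $v,v'\in M(T_s)$ with $v(x)=v'(x)$. It is cut out by forms of degree at most $2T_s$ and size $O(T_s)$. Since $V_0\subseteq\dots\subseteq V_N$, we may choose components $Y_s$ of $V_s$ with $x\in Y_0\subseteq\dots\subseteq Y_N$. We have $h(x)\gg D^{1/2}$ and $T_0^{N+1}\leq D^{3/8}$, so $x$ is not isolated in $V_0$. Thus $\dim Y_0\geq1$, and $Y_s=Y_{s+1}$ for some $s<N$. This variety contains an irreducible curve $\Gamma$ of degree at most $(2T_{s+1})^N\leq T_s^\theta$. All elements $v\in M(T_s)$ of a given fiber agree on $\Gamma$, so they map it onto the same curve $Z$, and $\Gamma$ is a component of $v^{-1}(Z)$. The claim now follows from Proposition \ref{prop:degrees}, with $T=T_s$.

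Suppose that $f(P)=Q$. We may assume that $\deg f>D^{3/4}$. Write $f=gvu$, where $D^{1/2}\leq\deg u\leq d_*D^{1/2}$ and $T/d_*<\deg v\leq T=T(u)$. Given $u$, there are $O((D^{1/2}/T)^\rho)$ choices of $g$. There are then at most $D^N$ choices of $vu(P)\in g^{-1}(Q)$, and $O(T^{(1-\eta)\rho})$ choices of $v$. The total is $O(D^{\rho+N}T_N^{-\eta\rho})$. This suffices, because $T_N$ is a power of $D$ whose exponent is positive and depends only on $N$.
\end{proof}

\begin{prop}\label{prop:escape}
Let $P\in\P^N(K)$ be high. For every proper subvariety $Z\subset\P^N$ of pure dimension,
\[
\#\{f\in M(D):f(P)\in Z\}\ll(\deg Z)^AD^{(1-\eta)\rho},
\]
uniformly in $Z$.
\end{prop}

\begin{proof}
We use induction on $k=\dim Z$. Taking $A\geq1$, we may assume that $Z$ is irreducible. The case $k=0$ is Lemma \ref{lem:atoms}, so let $k\geq1$. Put $\epsilon=\theta/(4N^2)$, and use \eqref{eq:words} to write $f=gu$ with $g\in M(d_*D^{1-\epsilon})$ and $u\in M(D^\epsilon)$. By Proposition \ref{prop:degrees}, the elements $g$ for which $g^{-1}(Z)$ has a component of degree at most $D^{\theta/2}$ contribute $O(D^{\rho-\eta(1-\epsilon)\rho})$ to the count.

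Fix any other $g$. The points $u(P)$ have height at most some $H\asymp D^\epsilon$, and $H^{N^2}\leq D^{\theta/2}$. So Lemma \ref{lem:det} applies to every component of $g^{-1}(Z)$. These components have total degree at most $D^N\deg Z$. Hence the points $u(P)$ in $g^{-1}(Z)$ lie on a subvariety of pure dimension $k-1$ and degree at most $(D\deg Z)^A$. By induction, there are $O((D\deg Z)^AD^{\epsilon(1-\eta)\rho})$ choices of $u$. Summing over $g$ gives $O((D\deg Z)^AD^{(1-\epsilon\eta)\rho})$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spread}]
We may assume that $P$ is high. Statement (1) then follows from Proposition \ref{prop:escape} and \eqref{eq:high}. For (2), let $E_\p$ be the image of the orbit, and let $\cP$ be the set of primes with norm in $[L,2L]$ for which the bound fails. Apply Lemma \ref{lem:sieve} to all monomials of degree $\lfloor L^{1-\epsilon/(2N)}\rfloor$, so that $\nu/\mu\ll L^{-\epsilon/2}\#\cP$. Put $D=L^{\epsilon/(4N)}$. If $\epsilon\rho$ is large in terms of $N$, then $L^AD^{-\eta\rho}\to0$ as $L\to\infty$. So for large $L$, Proposition \ref{prop:escape} provides $f\in M(D)$ with $\Phi(f(P))\neq0$. Lemma \ref{lem:sieve} now gives $\#\cP\ll L^{1-\epsilon/(4N)}$.
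\end{proof}

\section{Orbit counts in $\P^N$}

\subsection{Cancellation for almost all points}
Fix $i$ and $j$, and recall the covers $W_f$ of degree $n$ from \S\ref{sec:covers}. Let $W=W_{\mathrm{id}}$, and let $\Omega_{ij}=\pi(W(K))$. Choose a section over $K$ of some $\pi^*\cO(a)$ that separates the points of a general fiber of $W$. After scaling the section, its characteristic polynomial $G(x,t)$ has coefficients in $\cO_K$. It is weighted homogeneous and monic of degree $n$ in $t$. The polynomial $G_f(x,t)=G(\tilde f(x),t)$ defines the generic fiber of $W_f$. Moreover, if $x\in\P^N(K)$ and $f(x)\in\Omega_{ij}$, then $G_f(x,\cdot)$ has a root in $K$.

For $x\in\P^N(\F_\p)$, let $\tau=\tau_f(x)$ be the number of distinct roots of $G_f(x,\cdot)$ in $\F_\p$. This does not depend on the coordinates chosen for $x$. Define
\[
\psi_{\p,f}(x)=1+(\tau-1)(n-\tau)=(1-n)+n\tau-\tau(\tau-1),
\]
and extend $\psi_{\p,f}$ to $\P^N(K)$ by reduction. These functions are uniformly bounded. Since $G_f$ is monic, for $x\in\P^N(K)$ we have
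\begin{equation}\label{eq:detect}
f(x)\in\Omega_{ij}\quad\Longrightarrow\quad\psi_{\p,f}(x)\geq1\ \text{ for every }\p.
\end{equation}

\begin{lem}\label{lem:orth}
Let $f,g\in M(D)$ with $W_f\not\cong W_g$. For all but $O(D^{10})$ primes $\p$, we have
\[
\E_{x\in\P^N(\F_\p)}\,\psi_{\p,f}(x)\psi_{\p,g}(x)=O(D^5q^{-1/2}),\qquad q=\#\F_\p.
\]
\end{lem}

\begin{proof}
The joint monodromy group is a subgroup of $\mathfrak S_n\times\mathfrak S_n$ that surjects onto both factors. It is not the graph of an automorphism, since every automorphism of $\mathfrak S_n$ is inner and the two normal covers are not isomorphic. By Goursat's lemma, it contains $\mathfrak A_n\times\mathfrak A_n$. For $s,s'\in\{0,1,2\}$, not both zero, put
\[
\Theta(x,\lambda,\lambda',z)=\prod\Big(z-\sum_{l=1}^s\lambda_lt_l-\sum_{l=1}^{s'}\lambda'_lt'_l\Big).
\]
Here $(t_l)$ and $(t_l')$ run over the tuples of distinct roots of $G_f(x,\cdot)$ and $G_g(x,\cdot)$. The monodromy group permutes the factors transitively, so $\Theta$ is absolutely irreducible. It has coefficients in $\cO_K$ and size $O(D)$.

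The discriminants of $G_f$ and $G_g$ are non-zero forms of size $O(D)$. So after excluding $O(D)$ primes, both polynomials are separable for all but $O(Dq^N)$ vectors $x\in\F_\p^{N+1}$. For such $x$, the zero set of $\Theta(x,\cdot)$ is a union of $O(1)$ distinct hyperplanes. Exactly $(\tau_f)_s(\tau_g)_{s'}$ of them are defined over $\F_\p$, where $(\tau)_s$ is the falling factorial. Hence $\Theta(x,\cdot)$ has $q^{s+s'}\big((\tau_f)_s(\tau_g)_{s'}+O(1/q)\big)$ zeros. For every other $x$ it has $O(q^{s+s'})$ zeros. Lemma \ref{lem:LW} therefore gives
\[
\E_x(\tau_f)_s(\tau_g)_{s'}=1+O(D^5q^{-1/2})
\]
for all but $O(D^{10})$ primes. This also holds when $s=s'=0$. The main terms cancel in $\E_x\psi_{\p,f}\psi_{\p,g}$, because $(1-n)+n-1=0$.
\end{proof}

\begin{prop}\label{prop:thin}
If $P\in\P^N(K)$ is high, then $\#\{w\in M(X):w(P)\in\Omega_{ij}\}\ll X^{\rho-1/2}$.
\end{prop}

\begin{proof}
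Put $D=(d_*X)^{1/2}$, so that every $w\in M(X)$ has the form $fu$ with $f,u\in M(D)$. Call $u\in M(D)$ \emph{exceptional} if $fu(P)\in\Omega_{ij}$ for a proportion at least $1/D$ of all $f\in M(D)$. The other $u$ contribute $O(D^{2\rho-1})$ to the count. So it suffices to show that $O(D^{\rho-1})$ elements $u$ are exceptional. By Proposition \ref{prop:escape}, this will follow if the corresponding points $u(P)$ lie on a hypersurface of degree $O(D^A)$.

Put $L=D^{6N+18}$, and let $\cP$ be the set of all primes with norm in $[L,2L]$. In what follows, $f$ and $g$ range over $M(D)$, while $\p$ and $\q$ range over $\cP$, and $y$ ranges over $\P^N(\F_\p)$. Proposition \ref{prop:rigid} and Lemma \ref{lem:orth} give
\begin{equation}\label{eq:orth}
\E_\p\E_{f,g}\big|\E_y\psi_{\p,f}(y)\psi_{\p,g}(y)\big|\ll D^{-\rho}+\frac{D^{10}}{\#\cP}+\frac{D^5}{L^{1/2}}\ll D^{-3N-4}.
\end{equation}
For $\q\in\cP$ and $z\in\P^N(\F_\q)$, define
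\[
E_\p(\q,z)=\Big\{y\in\P^N(\F_\p):\E_f\,\psi_{\p,f}(y)\psi_{\q,f}(z)\geq\frac1{2D}\Big\}.
\]
Since the numbers $\psi_{\q,f}(z)$ are bounded, Chebyshev's inequality and \eqref{eq:orth} show that
\[
\sum_\p\#E_\p(\q,z)\ll D^{-3N-2}L^N\#\cP.
\]
Apply Lemma \ref{lem:sieve} to these sets and to all monomials of degree $\lfloor L/D^3\rfloor$, of which there are $\gg L^ND^{-3N}$. Recall that $h(u(P))\ll D$ for $u\in M(D)$. We obtain a form $\Phi_{\q,z}$ such that every point $x=u(P)$ with $\Phi_{\q,z}(x)\neq0$ satisfies
\begin{equation}\label{eq:few}
\#\{\p:x\bmod\p\in E_\p(\q,z)\}\ll\#\cP/D^2.
\end{equation}

Now let $u$ be exceptional, and put $x=u(P)$. By \eqref{eq:detect},
\[
\frac1D\leq\E_f\big(\E_\p\psi_{\p,f}(x)\big)^2=\E_\q\E_\p\E_f\,\psi_{\p,f}(x)\psi_{\q,f}(x).
\]
Choose $\q$ for which the average over $\p$ and $f$ is at least $1/D$, and put $z=x\bmod\q$. Since the summands are bounded, $x$ reduces into $E_\p(\q,z)$ for $\gg\#\cP/D$ primes $\p$. For large $D$, this and \eqref{eq:few} force $\Phi_{\q,z}(x)=0$. Thus $x$ is a zero of $\prod_{\q,z}\Phi_{\q,z}$, a non-zero form of degree $O(L^{N+2})=O(D^A)$.
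\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cancel}]
We may assume that $P$ is high. Call $w=\phi_iw'\in M_S$ \emph{ambiguous} if $w(P)=\phi_j(y)$ for some pair $(j,y)\neq(i,w'(P))$ with $y\in\P^N(K)$. In that case $w'(P)\in\Omega_{ij}$. Summing Proposition \ref{prop:thin} over $i$ and $j$, we obtain
\begin{equation}\label{eq:ambiguous}
\#\{w\in M(X):w\text{ is ambiguous}\}\ll X^{\rho-1/2}.
\end{equation}
The theorem follows from this and \eqref{eq:high}.
\end{proof}

\subsection{From functions to points}
Theorem \ref{thm:cancel} will give a lower bound of the right order. To turn this into an asymptotic, we choose a word for each point of the orbit in a way that is compatible with passing to right factors. Normal forms with this property are used for counting functions in \cite{Hindes2}. The following result needs neither genericity nor a lower bound on $\rho$.

\begin{prop}\label{prop:limit}
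Let $S$ be a set of at least two endomorphisms of $\P^N$ over $\Qbar$, with acyclic degrees all at least two, and suppose that $M_S$ is free on $S$. Then
\[
\lim_{X\to\infty}X^{-\rho}\,\#\{Q\in\Orb_S(P):h(Q)\leq X\}
\]
exists and is finite for every $P\in\P^N(\Qbar)$.
\end{prop}

\begin{proof}
Up to a finite set, the orbit is the union of the orbits of high points $P_1,\dots,P_t$. Order the pairs $(f,s)\in M_S\times\{1,\dots,t\}$ first by the length of $f$, then lexicographically in $f$, and then by $s$. This is a well-ordering that is preserved by left multiplication. Call $(f,s)$ \emph{redundant} if a smaller pair gives the same point $f(P_s)$. Every point then comes from exactly one pair that is not redundant.

Left multiples of redundant pairs are redundant. Let $\mathcal R$ be the set of redundant pairs $(u,s)$ such that $(u',s)$ is not redundant for any proper right factor $u'$ of $u$. Then the set of redundant pairs is the disjoint union of the sets $M_Su\times\{s\}$ over $(u,s)\in\mathcal R$. In particular, \eqref{eq:words} implies that $\sum_{\mathcal R}(\deg u)^{-\rho}<\infty$. Write $n_Q(X)=\#\{f\in M_S:h(f(Q))\leq X\}$. Then
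\[
\#\{Q\in\Orb_S(P):h(Q)\leq X\}=\sum_{s=1}^tn_{P_s}(X)-\sum_{(u,s)\in\mathcal R}n_{u(P_s)}(X)+O(1).
\]
After division by $X^\rho$, each term converges by \eqref{eq:BHZ}. Moreover, \eqref{eq:words} and \eqref{eq:high} give $n_{u(P_s)}(X)\ll(X/\deg u)^\rho$, uniformly in $u$ and $X$. The result follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound in (1) is \cite[Theorem 1.5]{BHZ}. For the lower bound, we may assume that $P$ is high, and we enlarge $K$ so that $P\in\P^N(K)$. By \eqref{eq:ambiguous}, the sum of $(\deg w)^{-\rho}$ over all ambiguous $w$ converges. A given $w$ is a right factor of $O((D/\deg w)^\rho)$ elements of $M(D)$. Hence there is a constant $D_0$ such that for every $D\geq1$, at least half of the elements of $M(D)$ have no ambiguous right factor of degree greater than $D_0$. Call these elements \emph{good}.

Suppose that $f$ is good and that $f(P)=g(P)$. As long as both words have degree greater than $D_0$, their leftmost letters agree, and deleting this letter preserves the equality of their values at $P$. Thus $f=uf'$ and $g=ug'$, where $f'(P)=g'(P)$ and one of $f',g'$ has degree at most $D_0$. By \eqref{eq:high}, both have bounded degree. So each good $f$ shares its value at $P$ with only $O(1)$ elements $g$. The good elements of $M(D)$ therefore give $\gg D^\rho$ distinct points, all of height $O(D)$. This proves (1).

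Finally, $M_S$ is free by Lemma \ref{lem:cover}. If the degrees are acyclic, then the limit in Proposition \ref{prop:limit} exists, and it is positive by (1). This proves (2).
\end{proof}

\end{document}
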